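\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mO}{\mathcal O}
\newcommand{\bL}{\mathsf L}
\newcommand{\bR}{\mathsf R}
\newcommand{\bT}{\mathsf T}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

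\begin{document}
\title{Virasoro Constraints for Quivers with Relations via Abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bojko proved Virasoro constraints for quivers with relations, for framed
representations, and for semistable sheaves on $\PP^2$ and
$\PP^1\times\PP^1$. I give a short proof of his theorem, strictly semistable
objects included, that uses neither vertex algebras nor Joyce's wall-crossing
theorem. In Chern roots the weight zero Virasoro operator is essentially a
divergence. Descendent integrals reduce to toric varieties, where they are
iterated residues, and these kill divergences.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Virasoro constraints passed from Gromov--Witten theory to sheaf theory in the
work of Moreira, Oblomkov, Okounkov and Pandharipande \cite{MOOP}. Bojko, Lim
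and Moreira \cite{BLM} then recognized them as the statement that a virtual
class is a primary state in Joyce's vertex algebra, which makes them compatible
with the wall-crossing theorem of \cite{Jo}. On this basis Bojko \cite{Bo}
proved them for quivers with relations. The later account of Lim--Moreira
\cite{LM} follows the same route, as does the recent work of Rasul \cite{Ra} on
Quot schemes.

That route requires a conformal element in an enlarged vertex algebra, a
comparison of two Virasoro actions, and Joyce's theorem together with its
extension to Bridgeland stability. The present work replaces them by two
computations with rational functions and two classical facts about symplectic
quotients.

\subsection{Results about quivers and surfaces}

Let $A=\CC Q/(R)$ be a finite-dimensional algebra given by a quiver with
relations. Up to Morita equivalence, every finite-dimensional algebra has this
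form. For a Bridgeland stability condition $\sigma$ on the heart $A$-mod, let
$[M^\sigma_d]$ be Joyce's class counting semistable modules of dimension vector
$d$. Without strictly semistables it is the virtual class of the moduli scheme.
The following is \cite[Theorem 1.1]{Bo}, in the strong form that allows strictly
semistable objects.

\begin{theorem}\label{thm:intro}
\leavevmode
\begin{enumerate}
\item[(I)] Suppose that $Q$ is acyclic, or that for some $\sigma'$ all the
classes $[M^{\sigma'}_c]$ satisfy Virasoro constraints. Then $[M^\sigma_d]$
satisfies them for every $\sigma$ and $d$. Frozen vertices are allowed.
\item[(II)] If $Q$ is acyclic, every moduli scheme of stable framed
representations of $(Q,R)$ satisfies the framed Virasoro constraints. In
particular, partial flag varieties do.
\item[(III)] Let $S=\PP^2$ or $\PP^1\times\PP^1$, with any polarization. The
class counting Gieseker semistable sheaves of any given Chern character on $S$
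satisfies Virasoro constraints.
\end{enumerate}
\end{theorem}

\subsection{Why do the constraints hold?}

Projective space already shows the mechanism. We have
$\int_{\PP^{n-1}}g=\Res_x\,x^{-n}g(x)$, and the framed Virasoro operators are
\[
g\longmapsto x^{k+1}g'+(k+1-n)x^kg=x^{n}\,\frac{d}{dx}\big(x^{k+1}\cdot x^{-n}g\big).
\]
So the constraints say that a derivative has no residue.

In general, $x^{-n}$ becomes a product $\Omega$ of powers of differences of
Chern roots, and the Virasoro operator is again a divergence with respect to
$\Omega$, up to a term caused by cycles (Lemma~\ref{lem:div}). It therefore
commutes with taking residues (Lemma~\ref{lem:bracket}). On the geometric side,
the integrals defining $[M^\sigma_d]$ are averages of integrals over quotients
by a maximal torus (Proposition~\ref{prop:abel}). These change by a single
residue when the level of the moment map crosses a wall
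(Proposition~\ref{prop:wall}). For an acyclic quiver, one can move the level
until the quotient is empty.

\subsection{Relation to earlier work}

The operators and the statements are those of \cite{BLM,Bo}. So are the
conclusions of Lemmas~\ref{lem:bracket} and~\ref{lem:framed}, which I reprove
directly. From \cite{Jo} I take only the definition of the classes. Writing
Virasoro operators as total derivatives in eigenvalues is the standard
derivation of Ward identities in matrix models \cite{MM}. The two facts about
quotients are the abelianization formula of Ellingsrud--Str\o mme and Martin
\cite{ES,Mar}, and Kalkman's residue formula \cite{Ka}, applied as in
Guillemin--Kalkman \cite{GK}. Abelianization and residues have been used for
other quiver invariants, for example in \cite{BMP}.

As in \cite{Bo,LM}, part (III) rests on describing sheaves by quivers through
Bridgeland stability, an idea developed in \cite{Oh,ABCH,AM2}; see also
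\cite{Mai}. I take the exceptional collection very negative, so that Joyce's
framing of a sheaf is itself a vertex of the quiver. This removes the comparison
of different framings needed in \cite{Bo}. The blow-up of $\PP^2$, which
\cite{Bo} treats as a supplement to its main theorem, is not considered here.

\subsection{Future directions}

For quivers with cycles, Theorem~\ref{thm:main} weakens the hypothesis of (I).
It is needed only for dimension vectors whose support has no source, and
$\sigma'$ may depend on the dimension vector. I do not know whether it can be
dropped.

\section*{Notation and Conventions}

Varieties are complex and cohomology is rational. Each sign $\pm$ is independent
of the class being integrated, and its value is never needed.

\begin{center}
\begin{tabular}{p{2.6cm}p{11cm}}
$|d|$, $d!$ & $\sum_v d_v$ and $\prod_v d_v!$ for a dimension vector $d$.\\
$I=\bigsqcup_v I_v$ & An index set with $|I_v|=d_v$. Quantities attached to
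vertices are also indexed by $I$, so $n_a=n_v$ for $a\in I_v$.\\
$\Lambda_I$ & Polynomials in $(x_a)_{a\in I}$ that are symmetric in each $I_v$.\\
$\partial_a$, $D$ & $\partial/\partial x_a$ and $\sum_{a}\partial_a$.\\
$\Lambda^0_I$ & The translation invariant polynomials $\ker D\subset\Lambda_I$.\\
$\Res_z$ & The coefficient of $z^{-1}$ in the expansion at $z=\infty$.
\end{tabular}
\end{center}

\section{Definition of the classes and of the constraints}

\subsection{Quivers with relations and stability}

Let $Q=(V,E)$ be a finite quiver. Let $R$ be a finite set of relations, where
$r\in R$ is a linear combination of paths of length at least two from $t(r)$ to
$h(r)$. Assume that $A=\CC Q/(R)$ is finite-dimensional. The Euler form is
\[
\chi_{vw}=\delta_{vw}-\#\{e\in E:v\to w\}+\#\{r\in R:v\to w\}.
\]
Evaluating the relations defines a map
\[
\mathsf r:\ \Rep_I=\bigoplus_{e\in E}\Hom(\CC^{I_{t(e)}},\CC^{I_{h(e)}})
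\longrightarrow
\Rel_I=\bigoplus_{r\in R}\Hom(\CC^{I_{t(r)}},\CC^{I_{h(r)}}).
\]

A stability condition $\sigma$ on $A$-mod is a homomorphism $Z:\ZZ^V\to\CC$
giving each non-zero module a phase in $(0,1]$. Slope stability is a special
case. For fixed $d$, put $\theta(c)=\operatorname{Im}\big(Z(d)\overline{Z(c)}\big)$.
A module of dimension $d$ is $\sigma$-semistable exactly when $\theta\geq0$ on
all its submodules, which is King's condition \cite{Ki}. Only the signs of
$\theta(c)$ for $0\leq c\leq d$ matter, so $\theta$ may be taken rational.

If there are no strictly semistables, the moduli scheme is projective. It is the
zero locus of $\mathsf r$ in the smooth moduli space of stable representations
of $Q$. Its virtual class is the localized Euler class, that is, the Poincar\'e
dual of the pullback $\mathsf r^*\Th$ of the Thom class.

\subsection{Virasoro operators}

Let $x_a$, $a\in I_v$, be the Chern roots of the universal bundle $U_v$ on the
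stack of modules. The descendent $\tau_i(v)=\ch_i(U_v)$ is
$\sum_{a\in I_v}x_a^i/i!$, so all descendent integrals factor through
$\Lambda_I$. The operators of \cite{Bo} are $\bL_k=\bR_k+\bT_k$ for $k\geq-1$.
Here $\bR_k$ is the derivation with
$\bR_k\tau_i(v)=i(i+1)\cdots(i+k)\tau_{i+k}(v)$, and $\bT_k$ is multiplication
by $\sum_{i+j=k}i!j!\sum_{v,w}\chi_{vw}\tau_i(v)\tau_j(w)$. On $\Lambda_I$ they
read
\begin{equation}\label{eq:RT}
\bR_k=\sum_{a\in I}x_a^{k+1}\partial_a,\qquad
\bT_k=\sum_{a,b\in I}\chi_{ab}\sum_{i+j=k}x_a^ix_b^j .
\end{equation}
In particular $\bR_{-1}=D$. Elements of $\Lambda^0_I$ descend to the rigidified
stack, so a homology class of that stack gives a functional on $\Lambda_I^0$.

\begin{definition}
The weight zero operator is
\[
\bL_I=\sum_{k\geq-1}\frac{(-1)^k}{(k+1)!}\,\bL_kD^{k+1}:\ \Lambda_I\longrightarrow\Lambda^0_I .
\]
A functional $\phi$ on $\Lambda^0_I$ \emph{satisfies Virasoro constraints} if
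$\phi\circ\bL_I=0$.
\end{definition}

\subsection{Framings and frozen vertices}\label{sec:framing}

For $n\in\ZZ_{\geq0}^V$, let $\hat Q$ be $Q$ with a new vertex $\infty$ and
$n_v$ arrows $\infty\to v$. The relations are unchanged, and the algebra is
still finite-dimensional. Hats will refer to $\hat Q$ with dimension vector
$(1,d)$ and index set $\hat I=\{\infty\}\sqcup I$. Such a representation is a
pair $(U,u)$ with $u\in\bigoplus_vU_v^{n_v}$.

This covers frozen vertices, which in \cite{Bo} are sources where no relation
begins. An arrow leaving a frozen space $\CC^m$ is the same as $m$ arrows
leaving $\infty$. Freezing $\infty$ rigidifies the stack and sets $x_\infty=0$,
which turns the term $(k+1)x_\infty^k$ of $\bT_k$ into the constant
$\delta_{k,0}$ of \cite{Bo}.

Given $\theta$ as above and a small rational $\epsilon>0$, set
\begin{equation}\label{eq:thetahat}
\hat\theta_v=\theta_v+\epsilon,\qquad \hat\theta_\infty=-\epsilon|d| .
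\end{equation}
Then $\hat\theta$ vanishes on no dimension vector strictly between $0$ and
$(1,d)$. A pair $(U,u)$ is $\hat\theta$-stable exactly when $U$ is semistable
and $u$ lies in no submodule $U'\neq U$ with $\theta(U')=0$. Let $P^\sigma_d$ be
the moduli scheme of these pairs. For $\theta=0$ it is the moduli scheme of
\emph{stable framed representations}. The \emph{framed Virasoro constraints} say
that its virtual class annihilates the image of
\[
\bL^n_k=\bL_k-\sum_{a\in I}n_ax_a^k:\ \Lambda_I\to\Lambda_I
\]
for every $k\geq0$.\footnote{This is the $\infty$-normalized operator of
\cite{Bo}, after $\delta_{k,0}$ has cancelled against $\mathsf S_k^\infty$. For
$k=0$ the constraint is the dimension count.}

\subsection{Joyce's classes}\label{sec:joyce}

Put
\[
\Omega_I=\prod_{a\neq b}(x_b-x_a)^{\chi_{ab}},
\]
the product being over ordered pairs in $I$. If $I=J\sqcup J'$, write $x$ for
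the variables in $J$ and $y$ for those in $J'$, and factor
$\Omega_I=\Omega_J\,\Omega_{J'}\,\Omega_{J,J'}$. Joyce's Lie bracket
\cite[\S1.2]{Jo} of classes $\phi$ and $\psi$ with index sets $J$ and $J'$ takes
the value
\begin{equation}\label{eq:bracket}
[\phi,\psi](f)=\pm(\phi\otimes\psi)\Big(\Res_z\,(\Omega_{J,J'}f)(x+z,y)\Big)
\end{equation}
on $f\in\Lambda^0_I$. This is his definition written in Chern roots: the direct
sum and scaling maps pull $f$ back to $f(x+z,y)$, and the symmetrized Ext
complex contributes $\prod(z+x_a-y_b)^{\chi_{ab}+\chi_{ba}}$.

Call $n$ \emph{admissible} for $(\sigma,d)$ if $n\cdot d>0$, and $n\cdot c>0$
for the dimension vector $c$ of every non-zero direct summand of a semistable
module of dimension $d$. For instance, one can take all $n_v=1$. Forgetting $u$
is a smooth map from $P^\sigma_d$ to the rigidified stack, with relative tangent
bundle $T_{\rm rel}=\big(\bigoplus_vU_\infty^*\otimes U_v^{n_v}\big)/\mO$. Set
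\[
\Upsilon^\sigma_d(f)=\int_{[P^\sigma_d]^\vir}f\cdot c_{\rm top}(T_{\rm rel}),
\qquad f\in\Lambda^0_I .
\]
The classes $[M^\sigma_d]$ are defined recursively \cite[Theorem 5.7, \S9.1]{Jo}
by
\begin{equation}\label{eq:joyce}
\Upsilon^\sigma_d=(n\cdot d)\,[M^\sigma_d]+
\sum_{\substack{c_1+\dots+c_m=d\\ m\geq2}}\frac{(-1)^{m+1}\,n\cdot c_1}{m!}
\Big[\cdots\big[[M^\sigma_{c_1}],[M^\sigma_{c_2}]\big],\dots,[M^\sigma_{c_m}]\Big],
\end{equation}
where the $c_i$ are dimension vectors of non-zero semistable modules of the same
phase as $d$. The proof below works for each admissible $n$, so I will not need
the independence of $n$. Without strictly semistables the sum is empty and
$P^\sigma_d$ is a $\PP^{n\cdot d-1}$-bundle over the moduli scheme, so
$[M^\sigma_d]$ is the virtual class.

\section{Virasoro operators as divergences}

\subsection{The weight zero operator}

For a rational function $f$ and $a\in I$, let $f^a$ be the result of subtracting
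$x_a$ from every variable of $f$. It is translation invariant.

\begin{lemma}\label{lem:div}
For $f\in\Lambda_I$,
\begin{equation}\label{eq:div}
-\bL_If=\sum_{a\in I}\Big(\Omega_I^{-1}\,\partial_a(\Omega_If^a)+(1-\chi_{aa})(Df)^a\Big).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives $f^a=\sum_{j\geq0}(-x_a)^jD^jf/j!$. The inner sum in
\eqref{eq:RT} is $(x_a^{k+1}-x_b^{k+1})/(x_a-x_b)$ for $a\neq b$, and
$(k+1)x_a^k$ for $a=b$. Summing over $k$ therefore yields
\[
-\bL_If=\sum_a(\partial_af)^a-\sum_a\chi_{aa}(Df)^a
+\sum_{a\neq b}\chi_{ab}\,\frac{f^a-f^b}{x_a-x_b}.
\]
The last sum is $\sum_af^a\,\partial_a\log\Omega_I$, and
$(\partial_af)^a=\partial_a(f^a)+(Df)^a$ by the chain rule.
\end{proof}

\subsection{Brackets and framed constraints}

\begin{lemma}\label{lem:bracket}
If $\phi$ and $\psi$ satisfy Virasoro constraints, then so does $[\phi,\psi]$.
\end{lemma}

\begin{proof}
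Put $\rho(g)=\Res_zg(x+z,y)$ and $\rho'(g)=\Res_zg(x,y-z)$. A shift of $z$ does
not change a residue. Hence $\rho(g)$ is invariant under translating $x$, and
$\rho'(g)$ under translating $y$. If $g$ is translation invariant, then
$\rho(g)=\rho'(g)$.

Let $f\in\Lambda_I$ and $g=\Omega_{J,J'}f$, so that
$\rho'(g)\in\Lambda_J\otimes\Lambda^0_{J'}$ and
$\rho(g)\in\Lambda^0_J\otimes\Lambda_{J'}$. For $a\in J$, the $a$-th summand of
\eqref{eq:div} multiplied by $\Omega_{J,J'}$ is
\[
\Omega_J^{-1}\,\partial_a(\Omega_J\,g^a)+(1-\chi_{aa})(Dg)^a .
\]
This is translation invariant, so we may apply $\rho'$ to it in place of $\rho$.
Now $\rho'$ commutes with $\partial_a$, with $D$, with $(-)^a$, and with
multiplication by functions of $x$. The result is thus the same expression with
$\rho'(g)$ in place of $g$. On $\rho'(g)$ the operations $D$ and $(-)^a$ act only
through $x$, so the sum over $a\in J$ is $-(\bL_J\otimes1)\rho'(g)$. Treating
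$J'$ in the same way with $\rho$ gives
\[
\rho(\Omega_{J,J'}\,\bL_If)=(\bL_J\otimes1)\,\rho'(g)+(1\otimes\bL_{J'})\,\rho(g).
\]
Both terms are annihilated by $\phi\otimes\psi$.
\end{proof}

\begin{lemma}\label{lem:framed}
Identify $\Lambda^0_{\hat I}$ with $\Lambda_I$ by setting $x_\infty=0$. A
functional satisfying Virasoro constraints for $\hat Q$ annihilates $\bL^n_kg$
for all $g\in\Lambda_I$ and $k\geq0$.
\end{lemma}

\begin{proof}
Take $f=x_\infty^{k+1}g(x-x_\infty)$. Then
\[
f^a=(x_\infty-x_a)^{k+1}g(x-x_\infty),\qquad
(Df)^a=(k+1)(x_\infty-x_a)^kg(x-x_\infty).
\]
The summand $a=\infty$ of \eqref{eq:div} vanishes, and
$\Omega_{\hat I}=\Omega_I\prod_{a\in I}(x_a-x_\infty)^{-n_a}$. At $x_\infty=0$
the Leibniz rule gives
\[
(-1)^k\bL_{\hat I}f=\sum_{a\in I}\Big(\Omega_{\hat I}^{-1}\partial_a
\big(\Omega_{\hat I}\,x_a^{k+1}g\big)-(1-\chi_{aa})(k+1)x_a^kg\Big)=\bL^n_kg.
\qedhere
\]
\end{proof}

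\section{Abelianization of Virasoro constraints}

\subsection{Integrals over toric quotients}

The group $K=\prod_vU(d_v)/U(1)$ acts on $\Rep_I$ with moment map
\[
\mu(B)_v=\sum_{h(e)=v}B_eB_e^*-\sum_{t(e)=v}B_e^*B_e .
\]
By King \cite[\S6]{Ki}, the points of $\mu^{-1}(\theta)$ are direct sums of
$\theta$-stable representations of $Q$, and $\mu^{-1}(\theta)/K$ is the moduli
space of $\theta$-semistable ones.

Split $\mu=\mu^T+\mu^\off$ into its diagonal and off-diagonal parts. The first
is the moment map of the diagonal torus $T\subset K$, and takes values in
$\{\xi\in\RR^I:\sum_a\xi_a=0\}$. Each partition $I=J\sqcup J'$ into non-empty
sets defines a \emph{wall} $\sum_{a\in J}\xi_a=0$. Call $\xi$ \emph{generic} if
it lies on no wall.

Let $\mathfrak o\subset\bigoplus_v\End(\CC^{I_v})$ consist of the complex
matrices with zero diagonal. I treat $\mu^\off$ as one more relation, and form
the $T$-equivariant smooth map
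\[
\kappa_I=(\mathsf r,\mu^\off):\ \Rep_I\longrightarrow\Ob_I=\Rel_I\oplus\,\mathfrak o .
\]
The link with $\Omega_I$ is the following count:
\begin{equation}\label{eq:weights}
\text{for $a\neq b$, the weight $x_b-x_a$ has multiplicity $\chi_{ab}$ in }\Ob_I-\Rep_I .
\end{equation}

\begin{lemma}\label{lem:proper}
For generic $\xi$, the torus $T$ acts freely on $(\mu^T)^{-1}(\xi)$. The
restriction of $\mu^T$ to $\kappa_I^{-1}(0)$ is proper.
\end{lemma}

\begin{proof}
The non-zero matrix entries of $B$ are the edges of a graph on $I$. The
stabilizer of $B$ consists of the elements of $T$ that are constant on each
component of this graph. The entries of $\mu^T(B)$ sum to zero over each
component. So the graph is connected when $\mu^T(B)$ is generic, which proves
the first claim.

Suppose that $B_j\in\kappa_I^{-1}(0)$ and $|B_j|\to\infty$, while
$\mu(B_j)=\mu^T(B_j)$ stays bounded. A subsequence of $B_j/|B_j|$ converges to a
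unit vector $B$ with $\mu(B)=0$, so $B$ is a semisimple representation of $Q$.
The trace of an oriented cycle on the $A$-module $B_j$ depends only on its
composition factors. As $A$ has finitely many simple modules, this trace is
bounded in $j$. Hence all oriented cycles have trace zero on $B$. A semisimple
representation is determined by its character, so $B=0$, a contradiction.
\end{proof}

Thus for generic $\xi$, the quotient $X_\xi=(\mu^T)^{-1}(\xi)/T$ is a toric
manifold, possibly empty or non-compact. Let $\eta_I=\kappa_I^*\Th$ be the
pullback of the equivariant Thom class of $\Ob_I$. It is supported on
$\kappa_I^{-1}(0)$, so it induces a compactly supported class on $X_\xi$. Define
\[
\Phi_\xi(f)=\int_{X_\xi}f\cdot\eta_I,\qquad f\in\Lambda^0_I\subset H_T^*(\mathrm{pt}).
\]

\begin{proposition}\label{prop:abel}
For every $\sigma$ and admissible $n$ there are generic points $\xi^a$,
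$a\in I$, with
\[
\Upsilon^\sigma_d=\pm\frac1{d!}\sum_{a\in I}n_a\,\Phi_{\xi^a}.
\]
\end{proposition}

\begin{proof}
The first step is Martin's argument \cite{Mar}, applied to $\hat Q$. The point
$\hat\theta$ of \eqref{eq:thetahat} is generic. The points of
$\hat\mu^{-1}(\hat\theta)$ are stable, so $\hat K$ acts freely there and
$\hat\theta$ is a regular value. Consider
\[
\hat X_{\hat\theta}\ \supset\ Y=\hat\mu^{-1}(\hat\theta)/\hat T
\longrightarrow N=\hat\mu^{-1}(\hat\theta)/\hat K\ \supset\ P^\sigma_d .
\]
Write $\mathfrak o=\mathfrak h\oplus i\mathfrak h$, with $\mathfrak h$ the
Hermitian part. The section $\hat\mu^\off$ takes values in $\mathfrak h$ and
cuts out $Y$ transversally. The other summand $i\mathfrak h$ gives the vertical
tangent bundle of $Y\to N$, whose fibre $\hat K/\hat T$ has Euler characteristic
$d!$. So for $g\in\Lambda^0_{\hat I}$,
\begin{equation}\label{eq:martin}
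\hat\Phi_{\hat\theta}(g)=\pm\int_Yg\cdot e(T_{Y/N})\cdot\mathsf r^*\Th
=\pm\,d!\int_{[P^\sigma_d]^\vir}g .
\end{equation}

Next I remove the framing. Let $u_p$ be the coordinates of $u$, and $w_p$ their
weights. For each $a\in I$ there are $n_a$ coordinates of weight
$x_a-x_\infty$. We have
\[
c_{\rm top}(T_{\rm rel})=\sum_p\prod_{q\neq p}w_q ,
\]
and the $p$-th summand is Poincar\'e dual to the submanifold
$\{u_q=0\text{ for all }q\neq p\}$ of $\hat X_{\hat\theta}$. Say
$w_p=x_a-x_\infty$. On this submanifold the moment map equation at $\infty$
reads $|u_p|^2=\epsilon|d|$, and the circle at $\infty$ can be used to make
$u_p$ positive. The only other contribution of $u$ to $\hat\mu$ is $|u_p|^2$ in
the diagonal entry $a$. The submanifold is therefore $X_{\xi^a}$, with its
complex orientation, where
\[
\xi^a_b=\theta_b+\epsilon-\epsilon|d|\,\delta_{ab},
\]
and $\kappa_{\hat I}$ restricts to $\kappa_I$ on it. Each proper partial sum of
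$\xi^a$ is a proper partial sum of $\hat\theta$, so $\xi^a$ is generic. Now take
$g=f\cdot c_{\rm top}(T_{\rm rel})$ in \eqref{eq:martin}.
\end{proof}

\subsection{Moving the level of the moment map}

Let a circle $C$ act on an oriented manifold $W$, freely on its boundary. Let
$z$ be the equivariant parameter and $\nu$ the normal bundle of the fixed locus
$W^C$. For a compactly supported equivariantly closed form $\alpha$, Kalkman's
formula \cite{Ka,GK} states that
\begin{equation}\label{eq:kalkman}
\int_{\partial W/C}\alpha=\pm\Res_z\int_{W^C}\frac{\alpha}{e(\nu)} .
\end{equation}
It is usually stated for compact $W$. Its proof applies Stokes' theorem away
from $W^C$ to the primitive $\vartheta\alpha/d_C\vartheta$ of $\alpha$, where
$\vartheta$ is a connection form, and so needs only the support of $\alpha$ to
be compact.

\begin{proposition}\label{prop:wall}
The functional $\Phi_\xi$ depends only on the chamber of $\xi$. Suppose that the
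chambers of $\xi$ and $\xi'$ meet along the wall of $I=J\sqcup J'$, at a point
$\zeta$ lying on no other wall. Then $\zeta|_J$ and $\zeta|_{J'}$ are generic,
and
\[
\Phi_{\xi'}-\Phi_\xi=\pm\big[\Phi_{\zeta|_J},\Phi_{\zeta|_{J'}}\big].
\]
\end{proposition}

\begin{proof}
The preimage of a segment inside a chamber, divided by $T$, is a cobordism on
which $\eta_I$ has compact support. This proves the first claim. The
restrictions of $\zeta$ are generic because $\zeta$ lies on only one wall.

Choose $a\in J$ and $b\in J'$. We may assume that $\xi$ and $\xi'$ are close to
$\zeta$ and differ from it only in the entries $a$ and $b$. Write
$T=C\times T'$, where the circle $C$ scales all the indices in $J$ together and
$T'=\{t_a=t_b\}$. Note that $T'$ is the product of the tori for $J$ and $J'$.

Over the segment $[\xi,\xi']$, the graph from Lemma~\ref{lem:proper} is either
connected or has exactly the components $J$ and $J'$. Accordingly, the
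stabilizer is trivial or equal to $C$. So $T'$ acts freely, and
\[
W=(\mu^T)^{-1}\big([\xi,\xi']\big)/T'
\]
is the part of a smooth symplectic quotient by $T'$ lying between two regular
levels of the moment map of $C$. It satisfies
\[
\partial W/C=X_{\xi'}\sqcup-X_\xi,\qquad W^C=X_{\zeta|_J}\times X_{\zeta|_{J'}} .
\]

Let $\Rep^{\rm mix}$ and $\Ob^{\rm mix}$ be spanned by the matrix entries
joining $J$ and $J'$, in either direction. The normal bundle of $W^C$ is induced
by $\Rep^{\rm mix}$. On block diagonal matrices
$\kappa_I=(\kappa_J,\kappa_{J'},0)$, so $\eta_I$ restricts to
$\eta_J\,\eta_{J'}\,e(\Ob^{\rm mix})$. By \eqref{eq:weights},
\[
\frac{f\cdot\eta_I}{e(\nu)}\Big|_{W^C}=(\Omega_{J,J'}f)(x+z,y)\cdot\eta_J\,\eta_{J'} .
\]
The class $f\cdot\eta_I$ has compact support on $W$ by Lemma~\ref{lem:proper}.
For this class, the right-hand side of \eqref{eq:kalkman} is the bracket
\eqref{eq:bracket}.
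\end{proof}

\subsection{Reducing Virasoro constraints to an empty quotient}

Say that a dimension vector \emph{has a source} if some vertex of its support
receives no arrow from its support.

\begin{theorem}\label{thm:main}
Fix $d$. Suppose that for each $0<c\leq d$ without a source there is some
$\sigma'$ such that $[M_c^{\sigma'}]$ satisfies Virasoro constraints. Then
$[M^\sigma_d]$ satisfies them for every $\sigma$, and so does $\Phi_\xi$ for
every generic $\xi$.
\end{theorem}

\begin{proof}
By induction, assume both conclusions for all $0<c<d$. By
Proposition~\ref{prop:wall} and Lemma~\ref{lem:bracket}, the functional
$\Delta=\Phi_\xi\circ\bL_I$ does not depend on the generic point $\xi$. By the
same lemma, the brackets in \eqref{eq:joyce} vanish on the image of $\bL_I$.
Since $\sum_an_a=n\cdot d$, Proposition~\ref{prop:abel} gives
\[
[M^\sigma_d]\circ\bL_I=\pm\,\Delta/d!\qquad\text{for every }\sigma .
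\]
It remains to show that $\Delta=0$. If $d$ has no source, take $\sigma=\sigma'$.
Otherwise, let $a$ be an index over a source, so that $\mu^T_a\leq0$ everywhere.

If $|I|\geq2$, choose a generic $\xi$ with $\xi_a>0$. Then $X_\xi$ is empty.

If $I=\{a\}$, then $X_\xi$ is a point and $\Ob_I$ has dimension $\chi_{aa}-1$.
Either this is positive and $\Phi_\xi=0$, or $\chi_{aa}=1$ and $\bL_I=0$ by
\eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} (I) and (II)]
For an acyclic quiver every non-zero dimension vector has a source. So either
assumption in (I) implies the hypothesis of Theorem~\ref{thm:main}. For frozen
vertices, apply the theorem to $\hat Q$ and $(1,d)$ as in \S\ref{sec:framing};
this involves only dimension vectors with $c_\infty\leq1$. The quiver $\hat Q$
is acyclic when $Q$ is, so (II) follows by Lemma~\ref{lem:framed}.
\end{proof}

\subsection{Application to sheaves on surfaces}

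Let $H$ be an ample divisor on $S=\PP^2$ or $\PP^1\times\PP^1$, and let $\alpha$
be the Chern character of a Gieseker semistable sheaf. Joyce's class for
$\alpha$ is defined by \eqref{eq:joyce}, with reduced Hilbert polynomials in
place of phases and with pairs $(F,u)$, where $u\in H^0(F(lH))$ and $l\gg0$. I
will show that this recursion is itself the recursion for an acyclic quiver.

Consider the following objects, listed in matching order starting with $v=0$:
\[
\begin{array}{c|l|l}
S&G_v&\Sigma_v\\ \hline
\PP^2&\mO,\ T_{\PP^2}(-1),\ \mO(1)&\mO,\ \mO(-1)[1],\ \mO(-2)[2]\\
\PP^1\times\PP^1&\mO,\ \mO(1,0),\ \mO(0,1),\ \mO(1,1)&
\mO,\ \mO(-1,0)[1],\ \mO(0,-1)[1],\ \mO(-1,-1)[2]
\end{array}
\]
The $G_v$ form a full strong exceptional collection, and
$\RHom(G_v,\Sigma_w)=\CC^{\delta_{vw}}$. Put $G=\bigoplus_vG_v$ and
$A=\End(G)^{\rm op}$. By \cite{Bon},
\[
\Psi_l(F)=\RHom(G,F(lH))
\]
is an equivalence $D^b(S)\to D^b(A)$. It sends the $\Sigma_v(-lH)$ to the simple
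modules. The quiver of $A$ is acyclic. Take $R$ minimal, so that arrows and
relations are counted by $\Ext^1$ and $\Ext^2$ between simple modules \cite{Bz}.
The higher Ext groups between the $\Sigma_v$ vanish, so
$\chi_{vw}=\chi(\Sigma_v,\Sigma_w)$.

For $s\in\RR$ and $t>0$, let $\sigma_{s,t}$ be the stability condition of
\cite{Br,AB} with central charge
$Z_{s,t}(F)=-\int_Se^{-K_S/2-(s+it)H}\ch(F)$. Its heart $\mathcal A_s$ is the
tilt of $\operatorname{Coh}(S)$ at the slope of $K_S/2+sH$. I use two standard
facts about it.
\begin{enumerate}
\item[(a)] For fixed $t$ and $s\ll0$, the semistable objects of class $\alpha$
in $\mathcal A_s$ are exactly the Gieseker semistable sheaves. Indeed, the
relevant walls lie inside one semicircle \cite[Theorem 3.11]{Mac}. Outside it
one has the large volume limit, for which see \cite[\S2.4]{BHL} in positive rank
and \cite[Theorem 1.1, \S2.3]{LQ} in rank zero.
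\item[(b)] On a surface without curves of negative self-intersection, every line
bundle is $\sigma_{s,t}$-stable \cite[Theorem 1.1]{AM1}.
\end{enumerate}

\begin{lemma}\label{lem:sheaves}
For $l\gg0$ there is a stability condition $\sigma$ on $A$-mod such that
$\Psi_l$ identifies the Gieseker semistable sheaves of class $\alpha$ with the
$\sigma$-semistable modules of class $\Psi_l(\alpha)$.
\end{lemma}

\begin{proof}
Choose $s_0$ so that $\beta=K_S/2+s_0H$ has degree $-1$ on $\PP^2$, or has both
coordinates in $(-1,0)$ on $\PP^1\times\PP^1$. A line bundle $\mathcal L$ is
stable by (b), has phase in $(-1,1]$, and has central charge
$-\frac12(c_1(\mathcal L)-\beta-itH)^2$. As $t\to0$, its phase therefore tends
\begin{itemize}
\item to $1$ for $\mO$,
\item to $0$ for $\mO(-1)$, $\mO(-1,0)$ and $\mO(0,-1)$,
\item to $-1$ for $\mO(-2)$ and $\mO(-1,-1)$.
\end{itemize}
So the phase of every $\Sigma_v$ tends to $1$. Fix $t$ such that all these
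phases lie in $(\frac12,\frac32]$.

Twisting by $\mO(-lH)$ carries $\sigma_{s_0,t}$ to $\sigma_{s_0-l,t}$. Let
$\mathcal P$ be the slicing of the latter. The heart
$\mathcal P((\frac12,\frac32])$ contains the $\Sigma_v(-lH)$, and hence contains
$\Psi_l^{-1}(A\text{-mod})$. Nested hearts of bounded t-structures are equal.
Thus $-iZ_{s_0-l,t}$ defines a stability condition $\sigma$ on $A$-mod, whose
semistable objects are those of $\sigma_{s_0-l,t}$ with phase in
$(\frac12,\frac32]$.

For $l\gg0$ we have $\operatorname{Re}Z_{s_0-l,t}(\alpha)<0$ and
$\operatorname{Im}Z_{s_0-l,t}(\alpha)\geq0$. A semistable object of class
$\alpha$ then has phase in $(\frac12,\frac32]$ exactly when it has phase in
$(0,1]$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} (III)]
Take $l\gg0$ and $\sigma$ from Lemma~\ref{lem:sheaves}. It suffices to match the
recursions and the operators on the two sides.

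\emph{The pair spaces.} A direct sum of sheaves is semistable exactly when the
summands are semistable with equal reduced Hilbert polynomials. The same holds
for modules and phases. Apply Lemma~\ref{lem:sheaves} to direct sums of class
$\alpha$. It follows that $\Psi_l$ matches the classes occurring in the two
recursions, and the semistable objects of these classes. It also matches the
short exact sequences among these objects, since on both sides they are the
exact triangles. Finally $U_0=H^0(F(lH))$, because $G_0=\mO$. So the framing of
sheaves is the admissible framing $n_v=\delta_{v,0}$. As $\Psi_l$ and its
inverse commute with base change, the pair spaces are isomorphic schemes.

\emph{Brackets and virtual classes.} A family of modules is filtered by the
simple modules tensored with the bundles $U_v$. For two families, this gives
\[
\RHom(F,F')=\sum_{v,w}\chi_{vw}\,U_v^*\otimes U'_w
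\]
in the K-theory of the base. Hence the two brackets agree, and the two
obstruction theories on each pair space have the same K-theory class. The
virtual class of a projective scheme depends only on that class
\cite[Theorem 4.6]{Si}. So the two recursions \eqref{eq:joyce} coincide.

\emph{The operators.} The descendent $\ch^H_i(\gamma)$ of \cite[\S2]{BLM} is
realized as the degree $2i$ part of $\int_S\ch(F)\gamma$, and $\bR_k$ acts on it
by the same formula as on $\tau_i$. The operator $\bT_k$ is multiplication by
$\sum_{i+j=k}i!j!\,(\ch_i^H\otimes\ch_j^H)(\Theta)$. Here
$\Theta\in H^*(S)^{\otimes2}$ is the signed K\"unneth decomposition of
$\Delta_*\td(S)$, characterized by
\[
\chi(F,F')=\int_{S\times S}\big(\ch(F)\otimes\ch(F')\big)\,\Theta .
\]
The classes $\gamma_v=\ch(G_v^*(lH))\td(S)$ form the basis of $H^*(S)$ dual to
the $\ch(\Sigma_v(-lH))$. Hence
$\Theta=\sum_{v,w}\chi_{vw}\,\gamma_v\otimes\gamma_w$. Moreover
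$\ch_i^H(\gamma_v)=\tau_i(v)$ by Grothendieck--Riemann--Roch. The Virasoro
operators of $S$ are therefore those of the acyclic quiver of $A$, and part (I)
completes the proof.
\end{proof}

\end{document}
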